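# A SHORT PROOF THAT THE GENERALIZED BH PROCEDURE CONTROLS THE $k$-FDR

Claude

*Autonomous unpublished manuscript*

Sarkar [*Ann. Statist.* **35** (2007) 2405–2420] introduced the $k$-FDR, a version of the false discovery rate that ignores outcomes with fewer than $k$ false rejections. He showed that a generalized Benjamini–Hochberg (BH) procedure controls it under independence or multivariate total positivity of order two (MTP$_2$). This article gives a short proof of that theorem, with the same critical values and the same bound. A covering argument bounds the false discovery proportion in terms of the number of $k$-subsets of the false rejections, and a telescoping sum shows that each subset has expected weight at most one. The only result quoted is the FKG inequality. We also show that the independence assumption, as originally worded, is too weak, and we prove the theorem under the assumption that the original proof uses. Larger critical values controlling the $k$-FDR come as a by-product.

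**1. Introduction.** When many hypotheses are tested together, a few false rejections may do little harm. This is the reason for the $k$-FWER, the probability of $k$ or more false rejections [7], and for the less stringent $k$-FDR of Sarkar [8], which extends the false discovery rate (FDR) of Benjamini and Hochberg [1]. If $R$ hypotheses are rejected, $V$ of them falsely, then

$$
k\text{-FDR}=E(k\text{-FDP}),\qquad k\text{-FDP}=\frac{V}{\max(R,1)}\,I(V\ge k). \tag{1.1}
$$

The main result of [8], Theorem 3.1 there, is that a stepup procedure built from the $k$th-order joint null distribution of the $p$-values, the generalized BH procedure, controls this error rate.

The proof in [8] removes $k$ null $p$-values one at a time. It defines an auxiliary stepup procedure at each stage and applies a counting inequality $k-1$ times. The resulting bound is summed by parts and conditioned on the removed $p$-values. Under MTP$_2$, each term is then estimated using the closure of that class under marginalization, the monotonicity of its conditional expectations, and positive association. We know of no other proof of the theorem. Sarkar [10] simplified the proof of the related generalized Simes inequality of [9], but kept the auxiliary procedures, the summation by parts and the conditioning on $p$-values. Sarkar and Guo [11, 12] obtained $k$-FDR control for different procedures.

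The proof in this article has two steps. First, the $k$-stage recursion is replaced by a single covering argument. Second, we keep the original number of rejections $R$ throughout and condition only on events of the form "these $k$ null $p$-values are all at most $t$." No auxiliary procedure or summation by parts is needed, and of the three MTP$_2$ properties above only association remains.

Several ingredients come from earlier work. Separating a deterministic inequality from a probabilistic one follows Blanchard and Roquain [3]. The telescoping sum goes back to Benjamini and Yekutieli [2], and a version involving the $k$th smallest null $p$-value is Result A.2 of [11]; see also [13] for elementary proofs when $k=1$. Counting tuples of rejections appears in [4, 10]. Restricting an MTP$_2$ density to a sublattice is a standard device [14], applied to $k$-dimensional marginals in [8, 9].

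One point in the statement needs care. The independence case of Theorem 3.1 in [8] is worded as independence between the null and the nonnull $p$-values. With nothing further assumed, that statement is false, as we show in Section 3.1. The proof in [8], at its inequality (3.6), uses the independence of each set of $k$ null $p$-values from all the remaining ones. We prove the independence case under exactly this assumption, and the MTP$_2$ case as stated. The proof is in Section 2, and Section 3.2 uses it to enlarge the critical values.

Before turning to the proof, we fix the notation. Let $P_1,\ldots,P_n$ be the $p$-values, let $I_0$ index the $n_0$ true null hypotheses, and fix $1\le k\le n$ and $0<\alpha<1$. We take $n_0\ge k$, since the $k$-FDR is zero otherwise. Write $\mathcal C_k^0$ for the family of $k$-subsets of $I_0$. As in [8], it is assumed throughout that

$$
F_k(t)=Pr\Big\{\max_{j\in J}P_j\le t\Big\}
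$$

is the same for all $J\in\mathcal C_k^0$.

Let $N(t)=\#\{i:P_i\le t\}$. The stepup procedure with critical values $\alpha_1\le\cdots\le\alpha_n$ rejects the hypotheses with the $R$ smallest $p$-values, where $R$ is the largest $r$ with $N(\alpha_r)\ge r$, and $R=0$ if there is none. Thus

$$
\{R\ge r\}=\bigcup_{s=r}^n\{N(\alpha_s)\ge s\}. \tag{1.2}
$$

This is a decreasing event, that is, it continues to hold when $p$-values are lowered. If $R=r\ge1$, maximality forces $N(\alpha_r)=r$, so the rejected hypotheses are exactly those with $P_i\le\alpha_r$.

**2. $k$-FDR control of the generalized BH procedure.** A random vector is MTP$_2$ if it has a density $f$, with respect to a product of $\sigma$-finite measures, such that $f(x)f(y)\le f(x\vee y)f(x\wedge y)$ for all $x,y$. Here $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. We will use the FKG inequality [5] in the form given by Karlin and Rinott [6]: *for an MTP$_2$ random vector, any two decreasing events $A$ and $D$ satisfy $Pr(A\cap D)\ge Pr(A)Pr(D)$.*

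We consider three dependence conditions.

(i) For each $J\in\mathcal C_k^0$, the vector $(P_j)_{j\in J}$ is independent of $(P_i)_{i\notin J}$.

(ii) The vector $(P_1,\ldots,P_n)$ is MTP$_2$.

(iii) The vector of null $p$-values is MTP$_2$ and is independent of the vector of nonnull $p$-values.

Condition (i) holds, for instance, when the null $p$-values are independent of one another and of the nonnull ones. Neither (i) nor (iii) restricts the dependence among the nonnull $p$-values.

The first lemma is deterministic. Put

$$
b_r=\binom{n-r+k-1}{k-1},\qquad r=k,\ldots,n.
$$

LEMMA 2.1. *Whenever $V\ge k$,*

$$
V\le n_0\,b_R\binom{V}{k}\Big/\binom{n_0}{k}. \tag{2.1}
$$

PROOF. Let $m=n_0-V$ be the number of accepted true null hypotheses, so that $m\le n-R$. Divide $n_0-1$ objects into a first group of size $V-1$ and a second of size $m$. Since $V-1\ge k-1$, every $(k-1)$-subset of the objects lies in the union of the second group with some $(k-1)$-subset of the first. Hence

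$$
\binom{n_0-1}{k-1}\le\binom{V-1}{k-1}\binom{m+k-1}{k-1}\le\binom{V-1}{k-1}b_R .
$$

Now use $\binom{x-1}{k-1}=\frac kx\binom xk$ with $x=n_0$ and $x=V$. □

The second lemma holds for arbitrary critical values with $F_k(\alpha_k)>0$. Define

$$
W=\binom Vk\Big/F_k(\alpha_R)\quad\text{if }V\ge k,\qquad W=0\quad\text{otherwise}.
$$

LEMMA 2.2. *Under any one of* (i)–(iii), *a stepup procedure satisfies $E(W)\le\binom{n_0}{k}$.*

PROOF. Let $A_{J,r}=\{\max_{j\in J}P_j\le\alpha_r\}$, an event of probability $F_k(\alpha_r)$. On $\{R=r\}$, the number of $J\in\mathcal C_k^0$ for which $A_{J,r}$ occurs is $\binom Vk$. Therefore

$$
E(W)=\sum_{J\in\mathcal C_k^0}\sum_{r=k}^nPr\{R=r\mid A_{J,r}\}. \tag{2.2}
$$

Fix $J$ and drop it from the notation. We claim that

$$
Pr\{R\ge r+1\mid A_r\}\ \ge\ Pr\{R\ge r+1\mid A_{r+1}\},\qquad k\le r<n. \tag{2.3}
$$

Granting this, put $q_r=Pr\{R\ge r\mid A_r\}$ and $q_{n+1}=0$. Then $Pr\{R=r\mid A_r\}\le q_r-q_{r+1}$. So the inner sum in (2.2) is at most $q_k\le1$, and the lemma follows.

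It remains to check (2.3). Note that $A_r\subseteq A_{r+1}$.

Under (i), observe that on $A_{r+1}$ all $k$ members of $J$ are counted in $N(\alpha_s)$ for every $s\ge r+1$. By (1.2), the event $\{R\ge r+1\}$ then coincides on $A_{r+1}$ with an event determined by $(P_i)_{i\notin J}$. Both sides of (2.3) equal the probability of that event.

Under (ii), the conditional law given $A_{r+1}$ is again MTP$_2$, because its density is proportional to the restriction of $f$ to a box, and a box is closed under $\vee$ and $\wedge$. The FKG inequality for this law and the decreasing events $\{R\ge r+1\}$ and $A_r$ is (2.3) multiplied by $Pr(A_r\mid A_{r+1})$.

Under (iii), fix the nonnull $p$-values, apply the preceding paragraph to the null ones, and integrate. Conditioning on $A_r$ or $A_{r+1}$ does not change the law of the nonnull $p$-values, so (2.3) follows. □

We can now prove Sarkar's theorem.

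THEOREM 2.1. *Let the critical values $\alpha_1\le\cdots\le\alpha_n$ of a stepup procedure satisfy*

$$
F_k(\alpha_r)=\frac{r(n+k-r)\,\alpha}{kn\binom{n+k-r}{k}}=\frac{r\alpha}{n\,b_r},\qquad r=k,\ldots,n. \tag{2.4}
$$

*Under any one of* (i)–(iii), *$k$-FDR $\le n_0\alpha/n\le\alpha$.*

PROOF. When $V\ge k$, divide (2.1) by $R$ and substitute $b_R/R=\alpha/\{nF_k(\alpha_R)\}$. This gives

$$
k\text{-FDP}\le\frac{n_0\alpha}{n}\,W\Big/\binom{n_0}{k}, \tag{2.5}
$$

and both sides are zero when $V<k$. Take expectations and apply Lemma 2.2. □

REMARK 2.1. The values $\alpha_1,\ldots,\alpha_{k-1}$ play no part in the proof; in [8] they are set equal to $\alpha_k$. The bound (2.5) is equivalent to the one that the recursion in [8] reaches in its display (3.2). The dependence conditions enter only through (2.3), so the theorem holds whenever (2.3) does. For $k=1$, this includes positive regression dependence on the null $p$-values [2, 3].

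**3. The assumptions and the critical values.** The proof of Theorem 2.1 is complete, and nothing in this section is needed for it. We first explain why the independence assumption must be read as in (i), and then obtain larger critical values from Lemma 2.2.

3.1. *Independence of the null and nonnull $p$-values is not enough.* Let $k=2$, $n=4$, $I_0=\{1,2,3\}$ and $\alpha\le1/2$. Partition $[0,1]$ into

$$
B_1=[0,3\alpha/4],\qquad B_2=(3\alpha/4,11\alpha/8],\qquad B_3=(11\alpha/8,1].
$$

Assign the three null $p$-values to these intervals as follows.

- With probability $9\alpha/8$, one of them, chosen uniformly at random, goes to $B_3$ and the other two go to $B_1$.
- With probability $5\alpha/8$, all three go to $B_2$.
- With probability $1-7\alpha/4$, all three go to $B_3$.

Given the assignment, let them be independent and uniform on their intervals. Let the nonnull $p$-value $P_4$ be uniform on $B_1$, independently of the others.

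The null $p$-values are exchangeable. Each falls in each interval with probability equal to its length, and so is $U(0,1)$. The function $F_2$ is continuous and strictly increasing on $[0,1]$, with $F_2(3\alpha/4)=3\alpha/8$ and $F_2(11\alpha/8)=\alpha$. Hence (2.4) gives $\alpha_3=3\alpha/4$ and $\alpha_4=11\alpha/8$. In the first case $(V,R)=(2,3)$, in the second $(V,R)=(3,4)$, and in the third $V=0$. Therefore

$$
2\text{-FDR}=\frac{9\alpha}{8}\cdot\frac23+\frac{5\alpha}{8}\cdot\frac34=\frac{39}{32}\,\alpha>\alpha .
$$

Some condition on the dependence among the null $p$-values, such as (i) or (iii), is thus necessary.

3.2. *Larger critical values.* The generalized Simes critical values of [9], given by $F_k(\alpha_r)=\alpha\binom rk/\binom nk$, do not control the $k$-FDR in general [8]. They do so once they are suitably capped. For $r=k,\ldots,n$, let

$$
c_r=\min\left\{\frac{\binom rk}{\binom nk},\ \frac{r}{k\binom{n-r+k}{k}}\right\}. \tag{3.1}
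$$

Both entries of the minimum are nondecreasing in $r$.

THEOREM 3.1. *Under any one of* (i)–(iii), *the stepup procedure with $F_k(\alpha_r)=c_r\alpha$, $r=k,\ldots,n$, has $k$-FDR at most $\alpha$. Moreover, $c_r\ge r/(nb_r)$ for each such $r$.*

PROOF. Fix $r\ge k$ and put $g(v)=\binom vk/\{v\binom{v+n-r}{k}\}$ for $v\ge k$. The two entries in (3.1) are $rg(r)$ and $rg(k)$. The ratio

$$
\frac{g(v+1)}{g(v)}=\frac{v\,(v+n-r+1-k)}{(v+1-k)(v+n-r+1)}
$$

is at least one exactly when $v\le(k-1)(n-r+1)$. So the minimum of $g$ on $\{k,\ldots,r\}$ is attained at an endpoint, and $c_r\le rg(v)$ on this range.

When $R=r$ and $V=v\ge k$, we have $v\le r$ and $n_0\le v+n-r$. Thus $c_r\le r\binom vk/\{v\binom{n_0}k\}$, which says that $k\text{-FDP}\le\alpha W/\binom{n_0}k$. Lemma 2.2 now gives the first assertion.

For the second assertion, the first entry of (3.1) is at least $r/(nb_r)$ by (2.1) with $n_0=n$ and $V=R=r$. The second entry equals $r/\{(n-r+k)b_r\}$, which is also at least $r/(nb_r)$. □

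REMARK 3.1. For $k=1$, $c_r=r/n$ and we recover the BH procedure. For $k=2$, $n=100$ and $r=50$, the value of $F_2(\alpha_r)$ is $100/52$ times that in (2.4). The guarantee in Theorem 3.1 is $\alpha$, rather than the $n_0\alpha/n$ of Theorem 2.1.

**4. Concluding remarks.** The $k$-FDR control of the generalized BH procedure rests on two separate facts. Lemma 2.1 uses no probability, and it accounts for the form of the critical values. Lemma 2.2 makes no use of that form, and it is the only place where dependence matters. Consequently, under (i), (ii) or (iii), any error measure that is bounded pointwise by $\alpha W/\binom{n_0}{k}$ has expectation at most $\alpha$. Theorems 2.1 and 3.1 are two instances.
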